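\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{Th}{Theorem}
\newcommand{\dif}{\operatorname{d}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}

\begin{document}

\title{The Miwa Transformation Generates\\ All Quadrilateral and Circular Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Miwa transformation of the multicomponent KP and BKP hierarchies is known to produce quadrilateral and circular lattices. We prove that it produces all the non-degenerate ones. Every finite lattice comes from a rational net. Every lattice on $\Z^N$, with no growth condition, comes from a meromorphic net when the Miwa parameters lie on the unit circle. Parameters outside that circle do not suffice.
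\end{abstract}

\section{Introduction}

Conjugate and orthogonal nets, with their transformations, form a classical chapter of Differential Geometry \cite{Darboux,Eisenhart}. Its permutability theorems already contain a discrete geometry. Corresponding points of a net, of two fundamental transforms and of their superposition are coplanar, and for Ribaucour transformations they lie on a circle. Soliton Theory entered the subject through the dressing method, which solves the Darboux equations \cite{zm} and the Lam\'e equations \cite{zakharov}.

Quadrilateral lattices \cite{ds} and circular lattices \cite{bobenko,cds} later proved to be integrable in their own right. Large families of them have been constructed by the $\bar\partial$ method \cite{dms} and by algebraic geometry \cite{akv}, and they are known to approximate smooth nets \cite{bms}.

Their link with the Kadomtsev--Petviashvili (KP) hierarchy rests on Miwa's change of variables \cite{miwa}. Continuing \cite{dmmms,mm}, Doliwa, Ma\~nas and Mart\'{\i}nez Alonso \cite{dmm} proved that the shifts $t\to t+n([p]-[q])$, with $|p|,|q|>1$, turn a conjugate net of the multicomponent KP hierarchy into a quadrilateral lattice. They also proved that an orthogonal net of the BKP hierarchy becomes a circular lattice. Further reductions were treated by Ma\~nas \cite{manas}, and other lattice recurrences by Arthamonov, Harnad and Hurtubise \cite{ahh}. These results all pass from the hierarchy to the lattice. In the other direction, Bobenko and Schief \cite{bs} observed that all quadrilateral lattices arise from a discrete evolution of minors, a statement in which no continuous hierarchy appears. We know of no earlier result that determines which lattices the Miwa transformation reaches.

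In this paper we turn both theorems of \cite{dmm} into characterizations. Consider any non-degenerate quadrilateral (circular) lattice.
\begin{itemize}
\item If it is finite, it is exactly the Miwa lattice of a real rational conjugate (orthogonal) net, for any prescribed real parameters with $|p|,|q|>1$ and $p\ne q$ ($q=-p$).
\item If it is infinite, for instance defined on all of $\Z^N$, it is exactly the Miwa lattice, with $p=-q=1$, of a real meromorphic conjugate (orthogonal) net. The Baker function is of the kind used in \cite{dmm}; only the parameters have moved to the unit circle. On any given cube the net can be taken arbitrarily close to the Cartesian one.
\end{itemize}
We also show that this move is necessary. For $|p|,|q|>1$ all Miwa lattices obey a unique continuation principle, which a very simple circular lattice violates.

The proof encodes the lattice in one constant matrix, and then realizes the entries of that matrix as moments of a dressing kernel. Several ingredients are borrowed. The dressing formulae are a version of those of \cite{zm,zakharov}, with a Fredholm determinant as $\tau$-function \cite{doliwa}. The matrix formula for the lattice has the form of a vectorial fundamental transformation \cite{mds} and is close to \cite{bs}. Its circular constraint is that of the vectorial Ribaucour transformation \cite{lm}. The moment argument is modelled on the theorem of Boas that every real sequence is the moment sequence of a signed measure \cite{boas}. We prove each of these in the form we need.

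Section 2 deals with quadrilateral lattices and Section 3 with circular ones. Section 4 contains the obstruction for parameters outside the unit circle.

\section{From quadrilateral lattices to conjugate nets}

\subsection{Bilinear formulation of the nets}\label{s:dress}

Let $N\ge2$ be the dimension of the lattice and $D\ge N$ that of the ambient space. A lattice in a smaller space is regarded as lying in $\R^N$. The hierarchy has $M$ components, with $M=N$ in this section and $M=D$ in the next. Its times are $t_i=(t_{i,1},t_{i,2},\dots)$, and $u_i:=t_{i,1}$ are the coordinates of the net. We use times for which $\xi(z,t_i):=\sum_kt_{i,k}z^k$ converges near the closed unit disc.

Let $p\ne q$ be real and $[p]:=(1/p,1/(2p^2),1/(3p^3),\dots)$. After the Miwa transformation $t_i\to t_i+n_i([p]-[q])$ the vacuum Baker function is
\[
\psi_0=\diag(\gamma_1,\dots,\gamma_M),\qquad
\gamma_i(z):=e^{\xi(z,t_i)}\zeta(z)^{n_i},\qquad
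\zeta(z):=\frac{1-z/q}{1-z/p}.
\]
Here $n\in\Z^N$, and $n_i=0$ for $i>N$. We write $\oint$ for $(2\pi\mathrm i)^{-1}\int_{S^1}$. As in \cite{dmm}, a solution of the KP hierarchy is a pair $\psi=\chi\psi_0$, $\psi^*=\psi_0^{-1}\chi^*$ such that
\begin{equation}\label{bil}
\oint\psi(z,t)\psi^*(z,t')\dif z=0,
\end{equation}
where $\chi=1+\beta z^{-1}+\cdots$ and $\chi^*=1-\beta z^{-1}+\cdots$ are holomorphic for $|z|>1$.

Our solutions are built on a space $\cH$ of $\R^M$-valued functions of a variable $w$, with the pairing $\varphi^\top\varphi':=\mu(\varphi\cdot\varphi')$. It is complexified when necessary. We use two choices.
\begin{itemize}
\item[(R)] \emph{Rational case.} $\cH$ consists of Taylor series at $w=0$ modulo $w^{2L+1}$, and $\mu$ extracts the coefficient of $w^{2L}$. Here $|p|,|q|>1$.
\item[(S)] \emph{Infinite soliton case.} $\cH=L^2(\mu)^M$ with $\mu=\delta_0+\nu$, where $\nu$ is an even, discrete, positive measure on $(-1,1)\setminus\{0\}$ such that
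\begin{equation}\label{mom}
\int(1-w^2)^{-k}\dif\nu<\infty\quad\text{for all }k\ge0.
\end{equation}
Here $p=-q\ge1$. By \eqref{mom}, the components of $\cH$ contain all powers of $\zeta$ even when $p=1$.
\end{itemize}
Let $Z$ be multiplication by $w$, and let $U:\R^M\to\cH$ be the inclusion of the constants. Let $d:\R^M\to\cH$ represent evaluation at the origin, $d^\top\varphi=\varphi(0)$. Put $V:=\psi_0(w)^{-1}U$ and $V^*\varphi:=\mu(\psi_0\varphi)$. Finally, let $E=E(t,n)$ be the operator with diagonal kernel
\[
E_i(w,w'):=\frac{\gamma_i(w')/\gamma_i(w)-1}{w'-w},
\]
where $\mu$ acts on $w'$. For $n=0$ this kernel is holomorphic near the closed bidisc, so $E$ is of trace class. We shall see that changing $n$ adds an operator of finite rank.

The \emph{dressing data} are a bounded operator $R$ on $\cH$, a vector $h\in\cH$ and a linear map $f:\R^D\to\cH$, all real. The determinant $\tau:=\det(1+RE)$ is a polynomial in $t$ in case (R). In case (S) it is entire in any finite set of times. Where $\tau\ne0$ we set $\Gamma:=(1+RE)^{-1}R$ and
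\begin{equation}\label{baker}
\chi:=1-V^*\Gamma(z-Z)^{-1}V,\qquad
\chi^*:=1+V^*(z-Z)^{-1}\Gamma V.
\end{equation}
These functions are holomorphic for $|z|>1$, with $\beta=-V^*\Gamma V$. They are smooth up to $S^1$; in case (S) this follows from \eqref{mom}.

To verify \eqref{bil}, let a prime denote evaluation at $t'$, with the same $n$. The matrix $\psi_0\psi_0'^{-1}$ is holomorphic near the closed disc. Cauchy's formula, on a slightly larger circle, gives
\[
\oint\psi\,\psi^{*\prime}\dif z=V^*\big[\Gamma'-\Gamma-\Gamma(E-E')\Gamma'\big]V'.
\]
The bracket vanishes by the resolvent identity.

The net and its data are
\begin{equation}\label{net}
x:=h^\top E(1+RE)^{-1}f,\qquad X:=V^*(1+RE)^{-1}f,\qquad H:=h^\top(1+ER)^{-1}V.
\end{equation}
We have $\partial E/\partial u_i=VP_iV^*$, with $P_i$ the $i$-th coordinate projector. Hence the rows $X_i$ of $X$ and the entries $H_i$ of $H$ satisfy
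\[
\frac{\partial x}{\partial u_i}=H_iX_i,\qquad
\frac{\partial X_i}{\partial u_k}=\beta_{ik}X_k,\qquad
\frac{\partial H_i}{\partial u_k}=H_k\beta_{ki}\qquad(k\ne i).
\]
Thus $x(\cdot,n)$ is a conjugate net for every $n$. It is rational in case (R) and meromorphic on $\C^M$ in case (S). At $n=0$, Cauchy's formula also gives
\begin{equation}\label{dist}
X=\oint\psi(z)\,U^\top(z-Z)^{-1}f\dif z,\qquad
H=\oint h^\top(z-Z)^{-1}U\,\psi^*(z)\dif z.
\end{equation}
So the tangent vectors and Lam\'e coefficients come from the Baker functions as in \cite{dmm}, with the general $M\times D$ density of \cite{dmmms}.

\subsection{Action of the Miwa transformation}

The \emph{Miwa lattice} of the net is the map $n\mapsto x(0,n)$, on a set where $\tau(0,n)\neq0$. For $|p|,|q|>1$ it is obtained by substituting $t=n([p]-[q])$ in $x(t,0)$.

Let $T_i$ be the shift in $n_i$ and $\Delta_i:=T_i-1$. The identity
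\[
\frac{\zeta(w')/\zeta(w)-1}{w'-w}=\frac{p-q}{(w-q)(p-w')}
\]
shows that
\begin{equation}\label{rank}
\Delta_iE=AB^\top,\qquad A:=\frac{e_i}{\gamma_i(w)(w-q)},\qquad B:=\frac{(p-q)\gamma_i(w)}{p-w}\,e_i,
\end{equation}
where $e_i$ are the basis vectors of $\R^M$. Therefore
\[
\Delta_ix=\big[h^\top(1+(T_iE)R)^{-1}A\big]\;B^\top(1+RE)^{-1}f.
\]
Moreover,
\[
T_i\gamma_ie_i=\tfrac pq(\gamma_ie_i-B),\qquad
(1+RT_iE)^{-1}=\big(1-(T_i\Gamma)AB^\top\big)(1+RE)^{-1}.
\]
It follows that $T_iX_i-\frac pqX_i$ is also a multiple of $B^\top(1+RE)^{-1}f$. Up to normalization this difference is the discrete tangent vector of \cite{dmm}, so our Miwa lattice is the lattice considered there.

In case (S), dominated convergence and \eqref{mom} show that $A$ and $B$ are continuous in $\cH$ as $p\downarrow1$. The Miwa lattice with $p=1$ is thus the pointwise limit of the Miwa lattices of the same net with $p>1$.

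We now sum \eqref{rank}. A \emph{wall} is a pair $a=(i,m)$, standing for the hyperplane $n_i=m+\frac12$. The walls of direction $i$ form two \emph{rays}, $m\ge0$ and $m<0$. On a ray we write $a\prec b$ if $a$ is nearer to the origin than $b$. Two walls are \emph{compatible} unless they lie on opposite rays. Let $S(n)$ be the set of walls separating $n$ from $0$. Then
\[
E(0,n)=\sum_{a\in S(n)}A_aB_a^\top,
\]
where
\begin{equation}\label{AB}
A_a:=\pm\frac{\zeta^{-m}-\frac pq\zeta^{-m-1}}{p-q}\,e_i,\qquad
B_a:=\Big(\zeta^m-\frac qp\zeta^{m+1}\Big)e_i,
\end{equation}
and the upper sign is taken for $m\ge0$. Introduce the moments
\[
K_{ab}:=B_a^\top RA_b,\qquad h_a:=h^\top A_a,\qquad F_a:=B_a^\top f.
\]
With a subscript $S$ denoting restriction to $S=S(n)$, we obtain
\begin{equation}\label{miwa}
\tau(0,n)=\det(1+K_S),\qquad x(0,n)=h_S(1+K_S)^{-1}F_S.
\end{equation}

\subsection{From lattices to matrices}\label{s:matrix}

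Let $I\subset\Z^N$ be a \emph{box}: a product of intervals, finite or not, each containing $0$ and at least one other integer. A map $r:I\to\R^D$ is a quadrilateral lattice if its elementary faces are planar. It is \emph{non-degenerate} if, at each vertex of each elementary face (cube), the two (three) edges of that face (cube) are linearly independent. We normalize $r(0)=0$.

Let $r$ be such a lattice. For a wall $a$ meeting $I$, let $C_a$ be the edge vector of the coordinate axis that crosses $a$, directed away from the origin. Let $C$ be the matrix with rows $C_a$. For walls on a common ray choose any numbers $\Omega_{ab}$ such that
\[
\Omega_{aa}\ne0,\qquad\Omega_{ab}=0\ \text{ if }b\prec a,
\]
and put $\kappa_b:=\sum_{a\preceq b}\Omega_{ab}$. We claim that \emph{the entries $\Omega_{ab}$ for walls of different directions can be chosen so that, for all $n\in I$, the matrix $\Omega_{S(n)}$ is invertible and}
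\begin{equation}\label{model}
r(n)=y(n)C,\qquad y(n):=\kappa_S\Omega_S^{-1},\qquad S=S(n).
\end{equation}
Here the row $y(n)$ is extended by zeros. It is the unique row supported in $S(n)$ that satisfies
\begin{equation}\label{eqs}
(y\Omega)_c=\kappa_c
\end{equation}
for all $c\in S(n)$.

We argue by induction on $\sum|n_i|$. On a coordinate axis $\Omega_S$ is triangular and $y=(1,\dots,1)$, so \eqref{model} holds.

Suppose that $n$ is not on an axis. If it has exactly two non-zero coordinates, let $O=\{a,b\}$ consist of the outermost walls of $S(n)$ in those two directions. Otherwise let $O$ consist of the outermost walls in three of the directions occurring in $S(n)$. Put $S_0:=S(n)\setminus O$. The sets $S_0\cup O'$, with $O'\subset O$, label the vertices of a face or of a cube. By induction the corresponding rows $y^{O'}$ are known for $O'\ne O$. All entries of $\Omega_{S(n)}$ have been fixed at earlier vertices, except $\Omega_{ab}$ and $\Omega_{ba}$ when $|O|=2$.

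Let $\mathcal P$ be the affine space of rows supported in $S(n)$ that satisfy \eqref{eqs} for $c\in S_0$. Since $\Omega_{S_0}$ is invertible, the entries $y_c$ with $c\in O$ are affine coordinates on $\mathcal P$. The space contains all the known rows $y^{O'}$. The edges at the vertex $S_0$ are independent, so $y\mapsto yC$ maps $\mathcal P$ bijectively onto their affine span. By planarity of the faces this span contains $r(n)$. Let $y^\star\in\mathcal P$ be the preimage of $r(n)$.

For $c\in O$, equation \eqref{eqs} holds at $y^{\{c\}}$. It fails at $y^\emptyset$, since otherwise uniqueness would give $y^{\{c\}}=y^\emptyset$ and an edge would vanish. It therefore defines a hyperplane $\mathcal P_c$ of $\mathcal P$. We show that $y^\star\in\mathcal P_c$.
\begin{itemize}
\item Let $O=\{a,b\}$. No three vertices of the face are collinear, so
\begin{equation}\label{nonzero}
y^\star_a\,y^\star_b\ne0.
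\end{equation}
The undetermined entry $\Omega_{ba}$ enters \eqref{eqs} only for $c=a$, through the term $y_b\Omega_{ba}$. We fix it by requiring $y^\star\in\mathcal P_a$, and we fix $\Omega_{ab}$ in the same way.
\item Let $O=\{a,b,c\}$. The plane $\mathcal P_c$ contains $y^{\{c\}}$, $y^{\{a,c\}}$ and $y^{\{b,c\}}$, which correspond to three non-collinear vertices of a face. The fourth vertex of that face is $r(n)$. Hence $y^\star\in\mathcal P_c$, and likewise for $a$ and $b$.
\end{itemize}
Thus the $\mathcal P_c$ correspond to the two sides of the face, or the three faces of the cube, that meet at $r(n)$. By non-degeneracy at $r(n)$ they have no other common point. The square system \eqref{eqs}, $c\in S(n)$, therefore has the unique solution $y^\star$. So $\Omega_{S(n)}$ is invertible and \eqref{model} holds. Each pair of walls of different directions occurs as $O$ for exactly one $n$, so the choices are consistent. This proves the claim.

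Conversely, any map of the form \eqref{model}, with arbitrary $\kappa$ and $C$ and invertible $\Omega_{S(n)}$, has planar faces. Indeed, the four rows $y$ of a face lie in one plane $\mathcal P$.

\subsection{From matrices to dressing data}\label{s:moment}

Let $\cL$ be the span of the functions $\zeta^ke_i$, with $|k|\le L$ in case (R) and $k\in\Z$ in case (S). By \eqref{AB}, the constants $e_i$ together with the $A_a$ form a basis of $\cL$. So do the $e_i$ together with the $B_a$. In case (R) the walls used here are those with $-L\le m<L$.

Suppose we are given a bilinear form on $\cL$ that vanishes on pairs of constants, and finitely many linear forms that vanish on constants. We wish to represent them as $\varphi^\top R\varphi'$ and $h^\top\varphi$.

In case (R) this is immediate. The components of elements of $\cL$ are polynomials of degree at most $2L$ divided by $(p-w)^L(w-q)^L$. Hence $\cL\to\cH$ is an isomorphism, and the pairing on $\cH$ is non-degenerate.

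In case (S), with $p=1$, we show that \emph{for every $\varepsilon>0$ there is a measure $\nu$ of mass at most $\varepsilon$ for which the forms are represented by an operator and vectors of norm at most one on $L^2(\nu)^M$.} They are extended by zero at the atom $w=0$.

Now $\zeta=(1+w)/(1-w)$. Let $G_{jk}$ be the $M\times M$ block of the bilinear form on $(\zeta^j,\zeta^k)$, and let $g_k\in\R^M$ be the value of a linear form on $\zeta^k$. We have $G_{00}=0$ and $g_0=0$. Put $\lambda_0:=\varepsilon/4$, and choose the other weights $\lambda_k>0$ one after another, so large that
\[
\sum_{j,k}\frac{\|G_{jk}\|^2}{\lambda_j\lambda_k}\le1,\qquad\sum_k\frac{|g_k|^2}{\lambda_k}\le1
\]
for all the given forms. By the Cauchy--Schwarz inequality it is enough to find $\nu$ such that
\begin{equation}\label{dom}
\int\varphi^2\dif\nu\ge\sum_k\lambda_kc_k^2
\qquad\text{for every Laurent polynomial }\varphi=\sum_kc_k\zeta^k.
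\end{equation}
The forms then extend by continuity to the closure of $\cL$ in $L^2(\nu)^M$, and by zero to its orthogonal complement.

Let $\cL_k$ be the span of $\zeta^j$, $|j|\le k$. We construct increasing, finitely supported, even measures $\nu_k$ such that
\[
Q_k(\varphi):=\int\varphi^2\dif\nu_k-\sum_j\lambda_jc_j^2
\]
is positive definite on $\cL_k$. Start with $\nu_0:=\frac\varepsilon4(\delta_{1/2}+\delta_{-1/2})$. Given $\nu_{k-1}$, the form $Q_{k-1}+\alpha(c_k^2+c_{-k}^2)$ is positive definite on $\cL_k$ for some large $\alpha$. Put
\[
\nu_k:=\nu_{k-1}+\alpha\,\zeta(s)^{-2k}(\delta_s+\delta_{-s}).
\]
For $\varphi\in\cL_k$ we have $\zeta(s)^{-k}\varphi(\pm s)\to c_{\pm k}$ as $s\uparrow1$. So $Q_k$ is positive definite on $\cL_k$ when $s$ is close to $1$. We take $s$ so close to $1$ that also
\[
\int(\zeta^{2k-2}+\zeta^{2-2k})\dif(\nu_k-\nu_{k-1})\le4\alpha\zeta(s)^{-2}\le2^{-k}\varepsilon.
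\]
The limit $\nu$ satisfies \eqref{dom}, has mass at most $\varepsilon$, and integrates every power of $\zeta$. Since $\zeta+2+\zeta^{-1}=4/(1-w^2)$, it satisfies \eqref{mom}.

In both cases a skew-symmetric form is represented by a skew-symmetric operator.

\subsection{Miwa transformations and the general quadrilateral lattice}\label{s:final}

Let $r$ be a non-degenerate quadrilateral lattice on $I$. In case (R) assume that $I\subset[-L,L]^N$. Take $\Omega$, $\kappa$ and $C$ from \S\ref{s:matrix}, for instance with $\Omega_{ab}=\delta_{ab}$ on each ray. By \S\ref{s:moment} there are dressing data with
\[
K_{ab}=\Omega_{ab}-\delta_{ab},\qquad h_a=\kappa_a,\qquad F_a=C_a
\]
for compatible walls meeting $I$. The forms are set to zero on the remaining basis elements. Comparing \eqref{miwa} with \eqref{model}, we find
\[
\tau(0,n)\ne0,\qquad x(0,n)=r(n)\qquad\text{for all }n\in I.
\]

It remains to make the nets regular. Let $d_\infty:\R^M\to\cH$ represent evaluation at $w=\infty$ on $\cL$. In case (S) we obtain it by adding to $d$ the vectors that represent the components of $\varphi(\infty)-\varphi(0)$, which we include among the given linear forms. All $A_a$ and $B_a$ vanish at infinity, so $d_\infty^\top E(0,n)=0$ and $E(0,n)d_\infty=0$. Make the replacements
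\[
h\to h+d_\infty c,\qquad f\to f+d_\infty\Xi,
\]
with $c\in\R^M$ and $\Xi$ an $M\times D$ matrix with rows $\Xi_i$. They do not change the lattice. They add $(q/p)^{n_i}c_i$ to $H_i(0,n)$ and $(p/q)^{n_i}\Xi_i$ to $X_i(0,n)$. Hence, for $(c,\Xi)$ outside a countable union of proper algebraic sets, all $H_i(0,n)$ are non-zero and all $X(0,n)$ have rank $M$. Each net $x(\cdot,n)$ is then an immersion at $u=0$.

Finally, consider case (S) with $n=0$, the higher times zero, and $u$ in a compact subset of $\C^M$. The kernel of $E$ is uniformly bounded and $E_i(0,0)=u_i$. Thus
\[
E=d\,\diag(u_i)\,d^\top+O(\sqrt\varepsilon)
\]
in operator norm. Since $Rd=0$, and $R$, $h$, $f$ are bounded independently of $\varepsilon$, we get $RE=O(\sqrt\varepsilon)$ and
\[
x(u,0)=\sum_ic_iu_i\,\Xi_i+O(\sqrt\varepsilon).
\]
Cauchy's estimates give the same bound for the derivatives. Choose $c_i$ near $1$ and $\Xi_i$ near the $i$-th basis vector of $\R^D$. Then the net is close to the Cartesian net $u\mapsto(u_1,\dots,u_M,0,\dots,0)$.

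We have proved

\begin{Th}\label{t:Q}
Let $r:I\to\R^D$ be a non-degenerate map with $r(0)=0$. It is a quadrilateral lattice if and only if it is the Miwa lattice of a net \eqref{net} of the $N$-component KP hierarchy. More precisely, if $r$ is a quadrilateral lattice, then:
\begin{enumerate}
\item If $I$ is finite, $r$ is the Miwa lattice of a real rational conjugate net, for any prescribed real $p\ne q$ with $|p|,|q|>1$.
\item For every $I$, including $\Z^N$, $r$ is the Miwa lattice of a real meromorphic conjugate net with $p=-q=1$. It is the pointwise limit, as $p\downarrow1$, of the Miwa lattices of that net with $p=-q>1$. On any given cube, and for any given $k$, the net can be chosen arbitrarily $C^k$-close to the Cartesian net.
\end{enumerate}
In both cases the net $x(\cdot,n)$ through each vertex is an analytic immersion near $u=0$.
\end{Th}

\section{From circular lattices to orthogonal nets}

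\subsection{Bilinear formulation of the reduced nets}

From now on $M=D$, $q=-p$, and the even times vanish. The Miwa shift $[p]-[-p]=2(1/p,0,1/(3p^3),\dots)$ is then the BKP shift of \cite{dmm}. The BKP hierarchy \cite{mm,dmm} is the identity
\begin{equation}\label{bkp}
\oint\psi(z,t)\psi(-z,t')^\top\frac{\dif z}{z}=G(t)G(t')^\top,\qquad GG^\top=1,
\end{equation}
and the rows of $G$ form the frame of the orthogonal net.

Let $(J\varphi)(w):=\varphi(-w)$. Since $\mu$ is even and $\gamma_i(-w)=1/\gamma_i(w)$, we have $J^\top=J$ and $V^*=V^\top J$. The operator $\Sigma:=EJ$ has the symmetric kernel $(1-\gamma_i(w)^{-1}\gamma_i(w')^{-1})/(w+w')$. Therefore
\begin{equation}\label{lyap}
Z\Sigma+\Sigma Z=UU^\top-VV^\top.
\end{equation}
Take a bounded operator $\Phi$ with $\Phi^\top=-\Phi$ and $U^\top\Phi U=0$, and define
\begin{equation}\label{red}
Y:=\Phi+\tfrac12\Phi UU^\top\Phi,\qquad R:=JYZ,\qquad f:=d+JYU.
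\end{equation}
As $YU=\Phi U$, we have
\begin{equation}\label{quad}
Y+Y^\top+YUU^\top Y^\top=0.
\end{equation}

Put $\cN:=(1+YZ\Sigma)^{-1}Y$ and $G:=1+V^\top\cN V$. Then $\Gamma=J\cN Z$, and \eqref{baker} becomes
\[
\chi(z)=G-z\,V^\top\cN(z-Z)^{-1}V.
\]
By Cauchy's formula, the integral in \eqref{bkp} equals
\[
GG'^\top-V^\top\cN V'G'^\top-GV^\top\cN'^\top V'
+V^\top\cN\,(UU^\top-\Sigma Z-Z\Sigma')\,\cN'^\top V'.
\]
Insert the definitions of $G$ and $G'$ in the two middle terms, and use \eqref{lyap} at $t$ and at $t'$. The last three terms add up to
\[
V^\top\big[-\cN-\cN'^\top+\cN(Z\Sigma+\Sigma'Z-UU^\top)\cN'^\top\big]V'.
\]
The bracket equals
\[
-(1+YZ\Sigma)^{-1}\,(Y+Y^\top+YUU^\top Y^\top)\,(1+\Sigma'ZY^\top)^{-1},
\]
which vanishes by \eqref{quad}. So the integral is $GG'^\top$. For $t'=t$ it also equals $\chi(\infty)\chi(\infty)^\top=1$, whence $G$ is orthogonal. This proves \eqref{bkp} for every fixed $n$.

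Since $V^*d=1$ and $ZEd=U-V$, formula \eqref{net} gives
\[
X=1-V^\top\cN(U-V)+V^\top\cN U=G.
\]
Thus, for any $h$, the net $x(\cdot,n)$ is orthogonal, with frame $G$.

\subsection{From circular lattices to matrices}\label{s:circ}

A lattice $r:I\to\R^D$ is circular if each face is inscribed in a circle, lines being allowed. Equivalently, its lift $\hat r:=(r,|r|^2)$ is a quadrilateral lattice. In this section we call $r$ non-degenerate if $\hat r$ is. For a circular lattice this means that each face has four distinct vertices and that adjacent faces of a cube lie on different circles.

Let $r$ be a non-degenerate circular lattice with $r(0)=0$, and let $C_a$ be its edges on the axes. On each ray choose
\[
\Omega_{aa}:=\tfrac12|C_a|^2,\qquad\Omega_{ab}:=C_a\cdot C_b,\quad\Omega_{ba}:=0\qquad(a\prec b).
\]
Then $2\kappa_b$ is the increment of $|r|^2$ along the edge $C_b$, so the edges of $\hat r$ on the axes are $(C_b,2\kappa_b)$. Applying \S\ref{s:matrix} to $\hat r$, we obtain
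\[
r=yC,\qquad|r|^2=2y\kappa^\top=2y\,\Omega\,y^\top,\qquad y=y(n).
\]
Hence the symmetric matrix $\Theta:=\Omega+\Omega^\top-CC^\top$ satisfies $y(n)\Theta y(n)^\top=0$ for all $n\in I$.

By construction $\Theta_{ab}=0$ on each ray. Let $a$ and $b$ have different directions, and let $n$ be the vertex of their coordinate plane at which they are the outermost walls. By induction on $\sum|n_i|$, all entries of $\Theta_{S(n)}$ other than $\Theta_{ab}=\Theta_{ba}$ vanish. Then $y_ay_b\Theta_{ab}=0$, and \eqref{nonzero} gives $\Theta_{ab}=0$. We conclude that
\begin{equation}\label{gram}
\Omega_{ab}+\Omega_{ba}=C_a\cdot C_b\qquad\text{for all compatible walls meeting }I.
\end{equation}

Conversely, \eqref{model} and \eqref{gram} imply $\hat r=y\,(C,2\kappa^\top)$. The lift then has planar faces, and $r$ is circular.

\subsection{Miwa transformations and the general circular lattice}

We must now express \eqref{miwa} in terms of $\Phi$. Put $\sigma_a:=JB_a$ and $\omega_a:=2ZA_a$. Let $a$ be the $j$-th wall of a ray of direction $i$. Write $\eta:=\zeta^{-1}$ on the positive ray and $\eta:=\zeta$ on the negative one. Then \eqref{AB} gives
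\[
\sigma_a=(\eta^{j-1}+\eta^j)e_i,\qquad\omega_a=(\eta^{j-1}-\eta^j)e_i.
\]
In particular, the $e_i$ and the $\omega_a$ form a basis of $\cL$. An alternating sum along the ray yields
\begin{equation}\label{tri}
\sum_b\Lambda_{ab}\sigma_b=v_a-\omega_a,\qquad v_a:=2(-1)^{j-1}e_i.
\end{equation}
Here $\Lambda_{aa}:=1$, $\Lambda_{ab}:=2(-1)^{j-k}$ if $b$ is the $k$-th wall of the same ray and $k<j$, and $\Lambda_{ab}:=0$ otherwise. For compatible walls,
\begin{equation}\label{LL}
2(\Lambda_{ab}+\Lambda_{ba})=v_a\cdot v_b.
\end{equation}

On $\cL$ the skew form $\Phi$ is described by the independent data
\[
\theta_a:=U^\top\Phi\,\omega_a\in\R^D,\qquad\Phi_{ab}:=\omega_a^\top\Phi\,\omega_b=-\Phi_{ba}.
\]
Identifying rows with columns in $\R^D$, we find from \eqref{red} that
\[
U^\top YU=0,\quad U^\top Y\omega_b=\theta_b,\quad\omega_a^\top YU=-\theta_a,\quad
\omega_a^\top Y\omega_b=\Phi_{ab}-\tfrac12\theta_a\cdot\theta_b.
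\]
The moments are $K_{ab}=\frac12\sigma_a^\top Y\omega_b$ and $F_a=\sigma_a(0)+\sigma_a^\top YU$. Using \eqref{tri} and $\omega_a(0)=0$, we get
\begin{align}
(\Lambda F)_a&=v_a+\theta_a,\label{C}\\
2\big(\Lambda(1+K)\big)_{ab}&=2\Lambda_{ab}+v_a\cdot\theta_b+\tfrac12\theta_a\cdot\theta_b-\Phi_{ab}.\label{Om}
\end{align}
Call these quantities $C_a$ and $\Omega_{ab}$. If $a\in S(n)$ and $\Lambda_{ab}\ne0$, then $b\in S(n)$. Therefore $\Omega_S=2\Lambda_S(1+K_S)$ and $C_S=\Lambda_SF_S$, where $\Lambda_S$ is unitriangular. Formula \eqref{miwa} becomes
\begin{equation}\label{miwab}
x(0,n)=2h_S\,\Omega_S^{-1}C_S.
\end{equation}
By \eqref{LL}, equations \eqref{C} and \eqref{Om} give, for compatible walls,
\begin{equation}\label{key}
\Omega_{ab}+\Omega_{ba}-C_a\cdot C_b=-(\Phi_{ab}+\Phi_{ba}).
\end{equation}
So the skew symmetry of $\Phi$ is exactly the circularity constraint \eqref{gram}. In particular the Miwa lattice is circular.

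Now let $r$ be a given non-degenerate circular lattice, with $\Omega$, $\kappa$ and $C$ as in \S\ref{s:circ}. For compatible walls meeting $I$, solve \eqref{C} for $\theta_a$ and \eqref{Om} for $\Phi_{ab}$, and set $h_a:=\kappa_a/2$. Set all the remaining values to zero. By \eqref{gram} and \eqref{key} this defines a skew form on $\cL$, and the form vanishes on pairs of constants. Section \ref{s:moment} provides a skew operator $\Phi$ and a vector $h$ with these values. Then \eqref{miwab} and \eqref{model} show that $\tau(0,n)\ne0$ and $x(0,n)=r(n)$ on $I$.

Regularity follows as in \S\ref{s:final}, modifying only $h$, since $X=G$ is already orthogonal. In case (S) we have $\Phi d=0$, $\|\Phi\|\le1$ and $\|\Phi U\|\le\sqrt\varepsilon$. Hence $R$ and $f$ are bounded independently of $\varepsilon\le1$, with $Rd=0$ and $d^\top f=1$. The estimate of \S\ref{s:final} therefore holds with $\Xi=1$.

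This gives

\begin{Th}\label{t:C}
Let $r:I\to\R^D$ be a map with $r(0)=0$ and non-degenerate lift. It is a circular lattice if and only if it is the Miwa lattice of a net \eqref{net}, \eqref{red} of the $D$-component BKP hierarchy. More precisely, if $r$ is circular, then:
\begin{enumerate}
\item If $I$ is finite, $r$ is the Miwa lattice of a real rational orthogonal net, for any prescribed real $p$ with $|p|>1$.
\item For every $I$, including $\Z^N$, $r$ is the Miwa lattice of a real meromorphic orthogonal net with $p=1$. It is the pointwise limit, as $p\downarrow1$, of the Miwa lattices of that net with $p>1$. On any given cube, and for any given $k$, the net can be chosen arbitrarily $C^k$-close to Cartesian coordinates.
\end{enumerate}
In both cases the net $x(\cdot,n)$ through each vertex is an analytic orthogonal coordinate system near $u=0$.
\end{Th}

\section{Miwa parameters outside the unit circle}

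We now allow any Baker function satisfying \eqref{bil} or \eqref{bkp}, not only those constructed above. The parameters are any complex $p\ne q$ with $|p|,|q|>1$, and $q=-p$ in the BKP case. We assume that $\psi$ is defined near all the times $t+n([p]-[q])$, $n\in\Z^N$.

In the KP case, let $W$ be the space of rows $\varphi(z)$ with $\oint\varphi\,\psi^*(z,t')\dif z=0$ for all $t'$. Let $\ell:W\to\C^D$ be integration against the density that defines the tangent vectors, as in \eqref{dist}. In the BKP case, let $W$ be the space of rows for which
\[
\oint\varphi(z)\psi(-z,t')^\top\frac{\dif z}z=\ell(\varphi)\,G(t')^\top
\]
for all $t'$, with some constant row $\ell(\varphi)$. In both cases $W$ contains the rows $\psi_j$ of $\psi$ at all times. We call $\varphi\psi_0^{-1}$, with $\psi_0$ taken at $(t,n)$, the \emph{reduced form} of $\varphi$ at $n$.

We use the standard uniqueness property: \emph{if the reduced form of $\varphi\in W$ is holomorphic for $|z|>1$ and vanishes at infinity, then $\varphi=0$.} To see this, let $\varphi_kz^{-k}$, $k\ge1$, be its leading term. In the KP case apply $(\sum_j\partial/\partial u'_j)^{k-1}$ to the defining identity at $t'=t+n([p]-[q])$. This gives $\varphi_k=0$. In the BKP case the identity at that point gives $\ell(\varphi)=0$, and $k$ such derivatives then give $\varphi_k=0$.

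Let $W_i(n)$ consist of those $\varphi\in W$ whose reduced form at $n$ vanishes at infinity and is holomorphic for $|z|>1$, apart from at most a simple pole at $p$ in the $i$-th entry. By uniqueness, $\dim W_i(n)\le1$, and a non-zero element does have the pole. The space $W_i(n)$ contains the rows $T_i\psi_j-(p/q)^{\delta_{ij}}\psi_j$. The $i$-th discrete tangent vector of \cite{dmm} is proportional to the image under $\ell$ of one of these rows. Hence a non-degenerate Miwa lattice satisfies
\begin{equation}\label{edge}
\Delta_ir(n)=\ell(\phi_i(n)),\qquad0\ne\phi_i(n)\in W_i(n).
\end{equation}
For the nets \eqref{net}, the row $\phi_i$ is a multiple of
\[
\Big[\frac{p-q}{p-z}\,e_i^\top-B^\top\Gamma(z-Z)^{-1}V\Big]\psi_0(z),
\]
as one sees by repeating the computations of \S\ref{s:dress} with $B^\top$ in place of $V^*$.

The reduced forms at $n$ of $\phi_1(n)$, $\phi_2(n)$ and $\phi_1(n+e_2)$ vanish at infinity. Their only singularities are simple poles at $p$ in the first two entries. Matching the two residues and using uniqueness, we get
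\[
\phi_1(n+e_2)=\alpha_1\phi_1(n)+\alpha_2\phi_2(n).
\]
If the edges $\Delta_1r(n)$ and $\Delta_1r(n+e_2)$ are parallel, then $\alpha_2=0$, because $\Delta_1r(n)$ and $\Delta_2r(n)$ are independent.

Suppose now that the edges $\Delta_1r(n+ke_2)$ are parallel for all $k\ge0$. Then $\phi:=\phi_1(n)$ belongs to $W_1(n+ke_2)$ for all $k\ge0$. The second entry of its reduced form at $n$ is therefore $\zeta^k$ times a function holomorphic at $q$, for every $k\ge0$. It vanishes at $q$ to infinite order, so it vanishes identically. The reduced form of $\phi$ at $n+ke_2$ is then independent of $k$, and $\phi$ spans $W_1(n+ke_2)$ for all $k\in\Z$. By \eqref{edge}, the edges $\Delta_1r(n+ke_2)$ are parallel for all $k\in\Z$.

This property is easy to violate. Let $\varsigma$ be the reflection of the plane in a line that is neither horizontal nor vertical and that misses $\Z\times\{0\}$. Define
\begin{equation}\label{ex}
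r(n_1,n_2):=\begin{cases}(n_1,n_2),&n_2\ge0,\\ \varsigma(n_1,-1-n_2),&n_2<0.\end{cases}
\end{equation}
The faces between the rows $n_2=-1$ and $n_2=0$ have four distinct vertices on a circle centred on the mirror. All other faces are unit squares. So $r$ is a non-degenerate circular lattice. Its edges $\Delta_1r$ are horizontal exactly when $n_2\ge0$. For $N>2$, append the coordinates $n_3,\dots,n_N$; the new faces are rectangles.

We arrive at

\begin{Th}
Consider a non-degenerate lattice on $\Z^N$ generated from the KP or BKP hierarchy by a Miwa transformation with $|p|,|q|>1$. If the edges $\Delta_1r(n+ke_2)$ are parallel for all $k\ge0$, they are parallel for all $k\in\Z$. In particular, the circular lattice \eqref{ex} is not generated by any Baker function with such parameters. Hence the first statements of Theorems \ref{t:Q} and \ref{t:C} do not extend to $\Z^N$, and in the second statements the parameters cannot both be moved outside the unit circle.
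\end{Th}

\end{document}
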